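\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title[Stieltjes--Wigert moments from two reflections]{Moments of the $\beta=2$ Stieltjes--Wigert ensemble\\ from two reflection symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester has shown that the spectral moments of the Stieltjes--Wigert random matrix ensemble are little $q$-Jacobi polynomials. We deduce this from parity. After a rescaling, the moment of order $l$ is invariant under $l\mapsto -l$, while its increment in the matrix size is invariant under $l\mapsto -l-1$. The two reflections compose to a first order recurrence in $l$, and partial fractions finish the proof. No Schur function average or $q$-series identity is needed, nor the explicit form of the orthogonal polynomials. Separately, we obtain Forrester's Airy limit of the edge kernel by dominated convergence along a straight line.
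\end{abstract}
\maketitle

\section{Introduction}\label{S1}

The eigenvalues of the Gaussian unitary ensemble have a probability density function (PDF) proportional to
\begin{equation}\label{GUE}
\prod_{j=1}^N e^{-x_j^2}\prod_{1\le j<k\le N}(x_k-x_j)^2 .
\end{equation}
Harer and Zagier \cite{HZ86} found that the corresponding moments become simple when summed over the matrix size,
\begin{equation}\label{HZ}
\sum_{N=1}^\infty z^N\Big\langle \sum_{j=1}^N x_j^{2l}\Big\rangle
=\frac{(2l-1)!!}{2^l}\,\frac{z}{(1-z)^2}\Big(\frac{1+z}{1-z}\Big)^l .
\end{equation}
Thus raising $l$ by one multiplies the generating function by a linear fractional function of $z$. We will see that symmetry forces the same behaviour on the deformation of \eqref{GUE} with PDF proportional to
\begin{equation}\label{SWe}
\prod_{j=1}^N e^{-cx_j^2}\prod_{1\le j<k\le N}\sinh^2\frac{\pi(x_k-x_j)}{L},\qquad x_j\in\mathbb R,
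\end{equation}
where $c,L>0$. The occurrences of \eqref{SWe} in physics, from non-intersecting Brownian motions to Chern--Simons theory, are surveyed in \cite[\S 2]{Fo22}.

Put
\begin{equation}\label{var}
\epsilon=\frac{2\pi^2}{cL^2},\qquad q=e^{-\epsilon},\qquad u_j=q^{-N}e^{2\pi x_j/L},\qquad w(u)=e^{-(\log u)^2/(2\epsilon)} .
\end{equation}
Then $e^{-cx_j^2}dx_j\propto u_j^{N-1}w(u_j)\,du_j$ and $4\sinh^2(\pi(x_k-x_j)/L)=(u_k-u_j)^2/(u_ju_k)$. Hence the $u_j$ form the Stieltjes--Wigert ensemble, with PDF proportional to
\begin{equation}\label{SW}
\prod_{j=1}^N w(u_j)\prod_{1\le j<k\le N}(u_k-u_j)^2,\qquad u_j>0 .
\end{equation}
Its moments, written $m_l^{(SW_e)}$ in \cite{Fo22}, are
\[
m_{l,N}=\Big\langle\sum_{j=1}^N u_j^l\Big\rangle .
\]
To state their evaluation, let $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, and recall Heine's series and the little $q$-Jacobi polynomials,
\[
{}_2\phi_1\Big({a_1,a_2\atop b}\Big|q;z\Big)=\sum_{n\ge0}\frac{(a_1;q)_n(a_2;q)_n}{(q;q)_n(b;q)_n}z^n,
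\qquad
p_n(x;a,b|q)={}_2\phi_1\Big({q^{-n},abq^{n+1}\atop aq}\Big|q;qx\Big).
\]
Our main purpose is a short proof of the following result of Forrester \cite[Prop.~1.1]{Fo22}.

\begin{proposition}\label{P1}
For $0<q<1$ and all positive integers $l,N$,
\begin{align}\label{main}
q^{Nl}m_{l,N}&=-\frac{(-q^{-1/2})^l}{1-q^{-l}}\;{}_2\phi_1\Big({q^{l},q^{-l}\atop q^{-1}}\Big|q^{-1};q^{-N-1}\Big)\nonumber\\
&=-\frac{(-q^{-1/2})^l}{1-q^{-l}}\;p_l(q^{-N};1,q|q^{-1}).
\end{align}
\end{proposition}

The proof in \cite{Fo22} follows the route taken by Onofri and Andrews \cite{On81,AO84} for the analogous ensemble on the circle. One evaluates a determinant of log-normal moments to obtain the average of a general Schur polynomial, a result of Dolivet and Tierz \cite{DT07}. One then expands the power sum in hook Schur polynomials, reduces each hook average to $q$-binomial coefficients, and transforms the resulting alternating sum into \eqref{main}. The related calculation for the framed unknot in \cite[\S 3.4.2]{BEM12} also works with hooks and the $q$-binomial theorem. So does the derivation by Forrester, Li, Shen and Yu \cite[\S 2.1]{FLSY} of the analogue of \eqref{HZ}. The hooks can be avoided by the standard device of writing a sum of ratios of Vandermonde products as a contour integral, but the determinant evaluation and the $q$-binomial expansions remain.

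The proof in Section \ref{S2} has none of these steps, and it evaluates no integral. It uses that \eqref{SWe} is even, and that the orthogonal polynomials for $w$, written in the right variable, are even or odd. These two facts relate the moments of order $l+1$ to those of order $l$, so that the only value to be supplied is $m_{0,N}=N$.

The other result of \cite{Fo22} is independent of Proposition \ref{P1} and concerns the left edge of \eqref{SWe}. With Ramanujan's function $A_q(z)=\sum_{n\ge0}q^{n^2}(-z)^n/(q;q)_n$, define
\begin{multline}\label{K}
K_{\rm edge}(X,Y)=\Big(\frac c\pi\Big)^{1/2}\frac{e^{-c(X^2+Y^2)/2}}{2(q;q)_\infty\sinh(\pi(X-Y)/L)}\\
\times\Big(A_q(q^{1/2}e^{2\pi X/L})A_q(q^{-1/2}e^{2\pi Y/L})-A_q(q^{1/2}e^{2\pi Y/L})A_q(q^{-1/2}e^{2\pi X/L})\Big).
\end{multline}
This is the large $N$ correlation kernel at that edge; see \cite[\S 4.2]{Fo22} and \cite[\S 5]{Li26}. Its degeneration to the Airy kernel is \cite[Prop.~1.3]{Fo22}.

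\begin{proposition}\label{P2}
Let $X(x)=-\frac{L}{2\pi}(\log4+\epsilon^{2/3}x)$. Uniformly for $x,y$ in compact subsets of $\mathbb C$,
\begin{equation}\label{Airy}
\lim_{L\to\infty}\frac{L}{2\pi}\epsilon^{2/3}K_{\rm edge}(X(x),X(y))=\frac{\Ai(x)\Ai'(y)-\Ai(y)\Ai'(x)}{x-y}.
\end{equation}
\end{proposition}

Two misprints in the arXiv version of \cite{Fo22} have been corrected here, in agreement with \cite{Li26}: the factor $2$ in the denominator of \eqref{K} is missing there, and \eqref{Airy} carries a minus sign. The proofs in \cite{Fo22,Li26} go through uniform expansions of $A_q$ for coalescing saddle points \cite{HP15,Li26}, which give more than \eqref{Airy} requires. In Section \ref{S3} these are replaced by dominated convergence.

\section{Proof of Proposition \ref{P1} and the global limit}\label{S2}

\subsection{Two reflections}
For $l\in\mathbb Z$ set
\[
M_{l,N}=q^{Nl}m_{l,N}=\Big\langle\sum_{j=1}^N e^{2\pi lx_j/L}\Big\rangle,\qquad M_{l,0}=m_{l,0}=0 .
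\]
Changing the sign of all the $x_j$ preserves \eqref{SWe}, so
\begin{equation}\label{R1}
M_{-l,N}=M_{l,N}.
\end{equation}

Let $S_0,S_1,\dots$ be the orthonormal polynomials for $w$ on $(0,\infty)$. As for any weight, the one-point density of \eqref{SW} is $w(u)\sum_{j=0}^{N-1}S_j(u)^2$ \cite[Ch.~5]{Fo10}. (The product of differences is proportional to $\det[S_{j-1}(u_k)]$. Expand its square as a sum over pairs of permutations and integrate out all variables but one; only equal pairs survive.) Therefore
\begin{equation}\label{inc}
m_{l,N+1}-m_{l,N}=\int_0^\infty u^lS_N(u)^2w(u)\,du\qquad(N\ge0).
\end{equation}

\begin{proposition}\label{P3}
For $l\in\mathbb Z$ and $N\ge0$,
\begin{equation}\label{rec}
q^{(l+1)/2}M_{l+1,N+1}-q^{-(l+1)/2}M_{l+1,N}=q^{-l/2}M_{l,N+1}-q^{l/2}M_{l,N}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $N$, and put $u=q^{-N-1/2}e^t$ and $\varphi(t)=e^{-Nt/2}S_N(u)$. By \eqref{var},
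\[
w(u)\,du=C\,e^{-(N-1/2)t}e^{-t^2/(2\epsilon)}\,dt,
\]
where $C$ depends only on $N$ and $q$. Up to a scalar, $S_N$ is the only polynomial of degree at most $N$ orthogonal to $u^k$ for $0\le k\le N-1$. In the new variable this says that, up to a scalar, $\varphi$ is the only linear combination of
\[
e^{(j-N/2)t}\qquad(0\le j\le N)
\]
which is orthogonal, for the weight $e^{-t^2/(2\epsilon)}$ on $\mathbb R$, to
\[
e^{(k-(N-1)/2)t}\qquad(0\le k\le N-1).
\]
The weight and both families are preserved by $t\mapsto-t$. Hence $\varphi(-t)$ is a multiple of $\varphi(t)$, so $\varphi$ is even or odd.

Multiplying \eqref{inc} by $q^{(N+1/2)l}$ gives
\[
q^{-l/2}M_{l,N+1}-q^{l/2}M_{l,N}=C\int_{-\infty}^\infty e^{(l+1/2)t}\varphi(t)^2e^{-t^2/(2\epsilon)}\,dt .
\]
Since $\varphi^2$ is even, the right side is unchanged by $l\mapsto-l-1$. Making this substitution on the left and applying \eqref{R1} gives \eqref{rec}.
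\end{proof}

\subsection{Solution of the recurrence}

\begin{proof}[Proof of Proposition \ref{P1}]
Introduce the formal power series $G_l(z)=\sum_{N\ge0}M_{l,N}z^N$. Multiplying \eqref{rec} by $z^{N+1}$ and summing over $N\ge0$ shows
\[
G_{l+1}(z)=q^{-l-1/2}\,\frac{1-q^lz}{1-q^{-l-1}z}\,G_l(z).
\]
From $M_{0,N}=N$ we have $G_0(z)=z/(1-z)^2$, and so for $l\ge1$
\begin{equation}\label{G}
G_l(z)=q^{-l^2/2}\,\frac{z\prod_{j=1}^{l-1}(1-q^jz)}{\prod_{j=0}^{l}(1-q^{-j}z)} .
\end{equation}
This rational function vanishes at infinity and has simple poles at $z=1,q,\dots,q^l$. Thus
\[
G_l(z)=\sum_{n=0}^l\frac{a_n}{1-q^{-n}z},\qquad
a_n=q^{n-l^2/2}\,\frac{\prod_{j=1}^{l-1}(1-q^{n+j})}{\prod_{0\le j\le l,\;j\ne n}(1-q^{n-j})},
\]
and the coefficient of $z^N$ is $M_{l,N}=\sum_{n=0}^la_nq^{-nN}$. Using $1-q^j=-q^j(1-q^{-j})$ we find
\[
a_0=-\frac{(-q^{-1/2})^l}{1-q^{-l}},
\]
and, for $0\le n<l$,
\[
\frac{a_{n+1}}{a_n}=q\,\frac{(1-q^{n+l})(1-q^{n-l})}{(1-q^{n+1})^2}
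=q^{-1}\frac{(1-q^{l-n})(1-q^{-l-n})}{(1-q^{-1-n})^2}.
\]
Consequently
\begin{equation}\label{sum}
M_{l,N}=-\frac{(-q^{-1/2})^l}{1-q^{-l}}\sum_{n=0}^l\frac{(q^l;q^{-1})_n(q^{-l};q^{-1})_n}{(q^{-1};q^{-1})_n^2}\,q^{-(N+1)n}.
\end{equation}
Since $(q^l;q^{-1})_n=0$ for $n>l$, this is the first line of \eqref{main}. The second line is the definition of $p_l$.
\end{proof}

\begin{remark}
1.~Neither symmetry is new. Equation \eqref{R1} is used in \cite[\S 3.1]{Fo22} to extend \eqref{main} to negative $l$. The parity of $\varphi$ is the known inversion symmetry of the Stieltjes--Wigert polynomials, used in \cite[\S 4.2]{Fo22} to compare the two edges. The increments \eqref{inc} were studied for the classical weights by Ledoux \cite{Le04}. The contribution here is to combine these into \eqref{rec}.\\
2.~The product \eqref{G}, which is the counterpart of \eqref{HZ}, was conjectured by Cassia and Zabzine \cite{CZ21}; see \cite{MPS21} for such factorisations for torus knots. It was proved from the hook averages in \cite[\S 2.1]{FLSY}, where it is also observed that \eqref{main} amounts to its partial fraction expansion.
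\end{remark}

\subsection{The global limit}
The limiting moments \cite[Cor.~1.2]{Fo22} can be read off from \eqref{sum}.

\begin{corollary}
Let $q=e^{-\lambda/N}$ with $\lambda>0$ fixed. For each positive integer $l$,
\[
\lim_{N\to\infty}\frac{q^{Nl}m_{l,N}}{N}=\frac{(-1)^l}{\lambda l}\,{}_2F_1(-l,l;1;e^\lambda).
\]
\end{corollary}

\begin{proof}
We have $N(1-q^{-l})\to-\lambda l$. The $n$th term of the finite sum in \eqref{sum} tends to $(-l)_n(l)_ne^{\lambda n}/(n!)^2$, where $(a)_n$ is the rising factorial.
\end{proof}

\section{Ramanujan's function and the Airy kernel}\label{S3}

\subsection{Airy limit of $A_q$}
Write $\delta=\epsilon^{1/3}$, so that $\delta\to0$ as $L\to\infty$, and define the entire function
\begin{equation}\label{Psi}
\Psi_\delta(x)=\Big(\frac{\delta}{2\pi}\Big)^{1/2}\exp\Big(\frac{\pi^2}{12\epsilon}-\frac{\xi^2}{4\epsilon}\Big)A_q(e^\xi),\qquad \xi=-\log4-\delta^2x .
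\end{equation}

\begin{proposition}\label{P4}
As $\delta\to0^+$, $\Psi_\delta\to\Ai$ uniformly on compact subsets of $\mathbb C$.
\end{proposition}

\begin{proof}
Euler's expansion $(q^{1/2}e^s;q)_\infty=\sum_{n\ge0}q^{n^2/2}(-e^s)^n/(q;q)_n$ converges uniformly on each vertical line. Along any such line, directed upwards,
\[
\frac1{i\sqrt{2\pi\epsilon}}\int e^{(s-\xi)^2/(2\epsilon)}e^{ns}\,ds=q^{n^2/2}e^{n\xi}.
\]
Integration term by term therefore gives
\begin{equation}\label{int}
A_q(e^\xi)=\frac1{i\sqrt{2\pi\epsilon}}\int e^{(s-\xi)^2/(2\epsilon)}(q^{1/2}e^s;q)_\infty\,ds .
\end{equation}
Choose the line $s=-\log2-\delta\zeta$, where $\zeta=1+i\tau$ and $\tau\in\mathbb R$. On it
\begin{gather*}
\frac{(s-\xi)^2}{2}-\frac{\xi^2}{4}=-\frac{(\log2)^2}{2}-\delta\zeta\log2+\frac{\delta^2\zeta^2}{2}-\epsilon x\zeta+\frac{\epsilon\delta x^2}{4},\\
(q^{1/2}e^s;q)_\infty=\exp\Big(-\sum_{n\ge1}\frac{2^{-n}e^{-n\delta\zeta}}{2n\sinh(n\epsilon/2)}\Big),
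\end{gather*}
the latter by expanding the logarithm of each factor. The sums $\sum_{n\ge1}2^{-n}n^{-p}$ for $p=0,1,2$ have the classical values $1$, $\log2$ and $\pi^2/12-(\log2)^2/2$. Hence
\begin{equation}\label{Psi2}
\Psi_\delta(x)=\frac{e^{\delta x^2/4}}{2\pi}\int_{-\infty}^\infty e^{h_\delta(\zeta)-x\zeta}\,d\tau,
\end{equation}
where
\[
h_\delta(\zeta)=\sum_{n\ge1}2^{-n}\bigg(\frac{1-n\delta\zeta+(n\delta\zeta)^2/2}{n^2\epsilon}-\frac{e^{-n\delta\zeta}}{2n\sinh(n\epsilon/2)}\bigg).
\]

Since $0\le1/v-1/\sinh v\le v/6$ for $v>0$, replacing $2\sinh(n\epsilon/2)$ by $n\epsilon$ changes $h_\delta(\zeta)$ by at most $\epsilon/24$. Also, $e^{-v}$ differs from its cubic Taylor polynomial by at most $|v|^4/24$ when $\operatorname{Re}v\ge0$. Together with $\sum_{n\ge1}n2^{-n}=2$, this gives
\begin{equation}\label{pt}
h_\delta(\zeta)=\zeta^3/3+O(\delta|\zeta|^4+\epsilon).
\end{equation}
Next, the inequalities $1-\cos v\le v^2/2$ and $\sinh v\ge v$ $(v\ge0)$ show that for $0<\delta\le1$
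\begin{align}\label{dom}
\operatorname{Re}h_\delta(1+i\tau)-h_\delta(1)
&=\sum_{n\ge1}2^{-n}\bigg(-\frac{\tau^2}{2\delta}+\frac{e^{-n\delta}(1-\cos n\delta\tau)}{2n\sinh(n\epsilon/2)}\bigg)\nonumber\\
&\le-\frac{1-e^{-\delta}}{2\delta}\,\tau^2\le-\frac{\tau^2}{4}.
\end{align}
Here $h_\delta(1)$ is bounded, by \eqref{pt}. Dominated convergence now yields, for every $R>0$,
\[
\int_{-\infty}^\infty\big|e^{h_\delta(\zeta)}-e^{\zeta^3/3}\big|\,e^{R|\zeta|}\,d\tau\to0 .
\]
So \eqref{Psi2} converges, uniformly for $|x|\le R$, to the Airy integral $\frac1{2\pi}\int_{-\infty}^\infty e^{\zeta^3/3-x\zeta}\,d\tau=\Ai(x)$.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}
Put
\[
f_\pm(x)=e^{\pm\delta^2x/4}\,\Psi_\delta(x\pm\delta/2),\qquad D(x)=\frac{f_+(x)-f_-(x)}{\delta}.
\]
For $X=X(x)$ we have $2\pi X/L=\xi$ and $cX^2/2=\xi^2/(4\epsilon)$, so \eqref{Psi} gives
\[
e^{-cX^2/2}A_q(q^{\pm1/2}e^{2\pi X/L})=2^{\pm1/2}\Big(\frac{2\pi}{\delta}\Big)^{1/2}e^{-\pi^2/(12\epsilon)+\epsilon/16}f_\pm(x).
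\]
Substituting in \eqref{K}, and noting $\frac L{2\pi}(c/\pi)^{1/2}=(2\pi\epsilon)^{-1/2}$, we obtain
\begin{multline}\label{exact}
\frac{L}{2\pi}\delta^2K_{\rm edge}(X(x),X(y))\\
=\frac{\sqrt{2\pi/\epsilon}\;e^{-\pi^2/(6\epsilon)+\epsilon/8}}{(q;q)_\infty}\cdot
\frac{\delta^2(x-y)/2}{\sinh(\delta^2(x-y)/2)}\cdot
\frac{f_-(x)D(y)-f_-(y)D(x)}{x-y}.
\end{multline}
The first factor tends to $1$ by the classical eta function estimate $(q;q)_\infty\sim\sqrt{2\pi/\epsilon}\,e^{-\pi^2/(6\epsilon)}$. The second tends to $1$ locally uniformly. By Proposition \ref{P4} and Cauchy's estimates, $\Psi_\delta'\to\Ai'$ locally uniformly, and in the same sense
\[
f_-(x)\to\Ai(x),\qquad D(x)=\int_{-1/2}^{1/2}\Psi_\delta'(x+\delta r)\,dr+O(\delta)\to\Ai'(x).
\]
Thus the third factor converges to the right side of \eqref{Airy} uniformly for $|y|\le R$ and $|x|=R+1$. Both are entire in $x$, so by the maximum principle the convergence is uniform for $|x|,|y|\le R$, the diagonal included. \qed

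\begin{remark}
1.~Airy asymptotics of $A_q$ sharper than Proposition \ref{P4} are known \cite{HP15,Li26}; see also \cite{LW13}. The first correction to \eqref{Airy} is computed in \cite[\S 5]{Li26}, from an identity equivalent to \eqref{exact}. That reference also credits Takahashi with an earlier derivation of the limit.\\
2.~Gaussian integral representations such as \eqref{int} are standard in the theory of $q$-series; see e.g.~\cite{IZ18}. The one used in \cite{Li26} has the infinite product in the denominator, and its analysis involves a bent contour. With the product in the numerator, the single bound \eqref{dom} controls the whole line.
\end{remark}

\end{document}
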